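\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\RR}{\mathbb R}
\newcommand{\NN}{\mathbb N}
\newcommand{\calP}{\mathcal P}
\newcommand{\calC}{\mathcal C}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\MV}{MV}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\interior}{int}
\DeclareMathOperator{\GL}{GL}

\title[]{On the higher-order Godbersen inequality and its extremizers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Kotrbat\'y proved that anti-blocking convex bodies satisfy a higher-order version of Godbersen's inequality, with simplices as the only non-trivial extremizers. We give a short proof of this theorem that uses only the elementary properties of mixed volumes. Polarizing an argument of Kotrbat\'y and Mouamine, we show that every extremizer satisfies the B\'ezout inequality of Soprunov and Zvavitch. For an anti-blocking body, it then suffices to test the B\'ezout inequality on the coordinate segments. A different test recovers the recent characterization of the extremizers among all convex bodies.
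\end{abstract}

\maketitle

\section{Introduction}

Among convex bodies $K\subset\RR^n$ of given positive volume, simplices have the largest difference body $K-K$. This is the theorem of Rogers and Shephard \cite{RS57}. The volume of $K-K$ is a positive combination of the mixed volumes $V(-K[k],K[n-k])$, where $K[k]$ stands for $k$ copies of $K$, and Godbersen \cite{Godbersen} conjectured in 1938 that simplices maximize each of them, that is,
\begin{align}
\label{eq:Godbersen}
V(-K[k],K[n-k])\leq\binom nk\vol_n(K).
\end{align}
For anti-blocking bodies, whose definition is recalled in Section \ref{s:background}, this was confirmed by Artstein-Avidan, Sadovsky, and Sanyal \cite{ASS23}.

Schneider \cite{Schneider70} extended the Rogers--Shephard theorem to the bodies $K^p-\Delta_pK\subset(\RR^n)^p$, where $p\in\NN$ and $\Delta_p(x)=(x,\dots,x)$. If $\iota_i$ denotes the inclusion of the $i$-th factor, then $K^p=\iota_1K+\cdots+\iota_pK$, so the volume again expands into mixed volumes. The corresponding analogue of \eqref{eq:Godbersen} was conjectured by Schneider \cite{Schneider00} and, independently, by Kotrbat\'y \cite{K25}, who proved the following.

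\begin{theorem}[Kotrbat\'y {\cite[Theorem 1.4]{K25}}]
\label{thm:main}
Let $K\subset\RR^n$ be an anti-blocking convex body, $p\in\NN$, and let $k_0,\dots,k_p$ be non-negative integers with sum $n$. Then
\begin{align}
\label{eq:main}
V(-\Delta_pK[n-k_0],\iota_1K[n-k_1],\dots,\iota_pK[n-k_p])\leq\binom n{k_0,\dots,k_p}\frac{(n!)^p}{(pn)!}\vol_n(K)^p.
\end{align}
If $\interior K\neq\emptyset$ and $k_0,\dots,k_p<n$, then \eqref{eq:main} is an equality exactly when $K$ is a simplex.
\end{theorem}

The parameter $k$ of \cite{K25} is our $n-k_0$. Summing over $k_1,\dots,k_p$ gives the coarser statement that is also part of Kotrbat\'y's theorem.

\begin{corollary}
\label{cor:main}
Let $K\subset\RR^n$ be an anti-blocking convex body, $p\in\NN$, and $0\leq k\leq n$. Then
\begin{align}
\label{eq:coarse}
V(-\Delta_pK[k],K^p[pn-k])\leq\binom nk\vol_n(K)^p.
\end{align}
If $\interior K\neq\emptyset$, $k>0$, and $(p,k)\neq(1,n)$, then \eqref{eq:coarse} is an equality exactly when $K$ is a simplex.
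\end{corollary}

The case $(p,k)=(1,n)$ has to be excluded, since \eqref{eq:coarse} is then an identity.

The proof in \cite{K25} rests on the dual Bollob\'as--Thomason inequality of Liakopoulos \cite{Liakopoulos19} and on its equality cases, which B\"or\"oczky, Kalantzopoulos, and Xi \cite{BKX23} derived from those of the reverse Brascamp--Lieb inequality. Kotrbat\'y and Mouamine \cite{KM26} later discovered that \eqref{eq:Godbersen} follows for every convex body from the inclusion $\Delta_2K\subset K^2$ and the monotonicity of mixed volumes. They pointed out that the same argument gives \eqref{eq:main}; the details are in \cite{FPS26,FKMW26}. The hard part is thus the equality case, which has very recently been settled for all convex bodies in two ways. Fry\v s, Kotrbat\'y, Mouamine, and Wang \cite{FKMW26} analyze supports of mixed area measures and prove a characterization of simplices by the face lattice. Friedland, Putterman, and Szusterman \cite{FPS26} pass to inequalities of order $2p$ and reduce the problem to the extremizers of the Minkowski measure of symmetry. Both proofs iterate a description of equality in the Alexandrov--Fenchel inequality.

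In this note we show that the equality case already follows from the argument that proves the inequality. We apply the inclusion of Kotrbat\'y and Mouamine to $n$ arbitrary bodies $L_1,\dots,L_n$ in place of $n$ copies of $K$. If $K$ is an extremizer, the resulting estimate and a short induction give
\begin{align}
\label{eq:Bezout}
V(L_1,\dots,L_n)\vol_n(K)^{n-1}\leq\prod_{j=1}^nV(L_j,K[n-1]).
\end{align}
This is the B\'ezout inequality introduced by Soprunov and Zvavitch \cite{SZ16}. For anti-blocking $K$ we take the $L_j$ to be the coordinate segments, and $K$ turns out to be contained in a simplex of no larger volume. The proof of Theorem \ref{thm:main} occupies Sections \ref{s:polarization} and \ref{s:proof} and needs nothing beyond the basic rules for mixed volumes listed in Section \ref{s:background}. Section \ref{s:general}, on which the theorem does not depend, removes the anti-blocking hypothesis.

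The step we believe to be new is the passage from equality in \eqref{eq:main} to \eqref{eq:Bezout}. The inclusion behind Proposition \ref{pro:polar} is taken from \cite{KM26}. For $p=1$ that proposition is a reflected analogue of the reverse Khovanskii--Teissier inequality, cf.\ \cite{Xiao19}, and it may be related to an unpublished two-body Godbersen inequality of Fry\v s mentioned in \cite{FPS26}. The enclosing simplex is the one from Meyer's proof of the dual Loomis--Whitney inequality \cite{Meyer88}. The computation for the simplex in Lemma \ref{lem:simplex} uses a special case of the dissection in \cite[Lemma 4.1]{K25}, which we prove directly.

\section{Background}
\label{s:background}

\subsection{Anti-blocking convex bodies}

A convex body is a non-empty compact convex set, and we assume $n\geq2$. For $\sigma\subset\{1,\dots,n\}$, we write $\sigma^c$ for the complement and $E_\sigma\subset\RR^n$ for the span of the standard basis vectors $e_j$, $j\in\sigma$. A convex body $K\subset\RR^n_{\geq0}$ is anti-blocking if its orthogonal projection to every $E_\sigma$ is $K\cap E_\sigma$. The projections of a point $x$ to the subspaces $E_\sigma$ are the vertices of a box, so such a body satisfies
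\begin{align}
\label{eq:box}
x_1[0,e_1]+\cdots+x_n[0,e_n]\subset K\quad\text{for all }x\in K.
\end{align}

\subsection{Mixed volume}

Our reference is \cite[Chapter 5]{Schneider14}. To avoid factorials, we work in a Euclidean space of dimension $d$ with the normalized mixed volume $\MV=d!\,V$. Thus, for $\lambda_i\geq0$,
\begin{align}
\label{eq:expansion}
\vol_d(\lambda_0A_0+\cdots+\lambda_pA_p)=\sum_{d_0+\cdots+d_p=d}\MV(A_0[d_0],\dots,A_p[d_p])\prod_{i=0}^p\frac{\lambda_i^{d_i}}{d_i!}.
\end{align}
In particular, $\MV(A[d])=d!\vol_d(A)$ and $\MV([0,e_1],\dots,[0,e_d])=1$. The function $\MV$ is symmetric and non-negative. In each argument it is Minkowski linear, translation invariant, and monotone under inclusion. A linear map $T$ applied to all arguments multiplies it by $|\det T|$. We also need the projection formula.

\begin{lemma}[{\cite[Theorem 5.3.1]{Schneider14}}]
\label{lem:projection}
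Let $E\subset\RR^d$ be a subspace of dimension $0<r<d$ and $\pi$ the orthogonal projection to $E^\perp$. For convex bodies $A_1,\dots,A_r\subset E$ and $B_1,\dots,B_{d-r}\subset\RR^d$,
$$
\MV(A_1,\dots,A_r,B_1,\dots,B_{d-r})=\MV(A_1,\dots,A_r)\,\MV(\pi B_1,\dots,\pi B_{d-r}),
$$
where the factors on the right are computed in $E$ and $E^\perp$.
\end{lemma}

This is the polarized form of the asymptotics $\vol_d(tA+B)=t^r\vol_r(A)\vol_{d-r}(\pi B)+O(t^{r-1})$ as $t\to\infty$, which holds for $A\subset E$ by Fubini's theorem.

Suppose that every argument of a mixed volume in $(\RR^n)^{p+1}$ lies in one of the $p+1$ factors. If each factor receives $n$ bodies, repeated use of Lemma \ref{lem:projection} splits $\MV$ into the product of the $p+1$ mixed volumes in the factors. Otherwise some factor receives more than $n$ bodies. One of them is then projected to a point in Lemma \ref{lem:projection}, and $\MV$ vanishes. We refer to these two facts as the \emph{product rule}.

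\section{Polarization and the B\'ezout inequality}
\label{s:polarization}

In this section $K\subset\RR^n$ is an arbitrary convex body. Fix $k_0,\dots,k_p$ as in Theorem \ref{thm:main} and put
$$
W(K)=\MV(-\Delta_pK[n-k_0],\iota_1K[n-k_1],\dots,\iota_pK[n-k_p]).
$$
By a partition we mean an ordered partition $\rho=(\rho_0,\dots,\rho_p)$ of $\{1,\dots,n\}$ into possibly empty blocks. Let $\calP$ be the set of partitions with $|\rho_i|=k_i$ for all $i$, and let $N=|\calP|=\binom n{k_0,\dots,k_p}$. In this notation \eqref{eq:main} reads
$$
W(K)\leq N\,\big(n!\vol_n(K)\big)^p.
$$
Given convex bodies $L_1,\dots,L_n\subset\RR^n$ and $\sigma\subset\{1,\dots,n\}$, we abbreviate
$$
v_\sigma=\MV\big((L_j)_{j\in\sigma},K[n-|\sigma|]\big).
$$

\begin{proposition}
\label{pro:polar}
For all convex bodies $K,L_1,\dots,L_n\subset\RR^n$,
\begin{align}
\label{eq:polar}
\MV(L_1,\dots,L_n)\,W(K)\leq\sum_{\rho\in\calP}v_{\rho_0}\cdots v_{\rho_p}.
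\end{align}
\end{proposition}

\begin{proof}
Number the factors of $(\RR^n)^{p+1}$ from $0$ to $p$ and let $\calC=(\iota_0K[n-k_0],\dots,\iota_pK[n-k_p])$. Since $\Delta_{p+1}L_j\subset L_j^{p+1}$, monotonicity gives
$$
\MV(\Delta_{p+1}L_1,\dots,\Delta_{p+1}L_n,\calC)\leq\MV(L_1^{p+1},\dots,L_n^{p+1},\calC).
$$
We claim that this is \eqref{eq:polar}.

On the left, apply the shear $(x_0,\dots,x_p)\mapsto(x_0,x_1-x_0,\dots,x_p-x_0)$, which has determinant one. It takes $\Delta_{p+1}L_j$ to $\iota_0L_j$ and fixes $\iota_1K,\dots,\iota_pK$, while the image of $\iota_0K$ projects to $-\Delta_pK$ in the last $p$ factors. By Lemma \ref{lem:projection}, the left-hand side is $\MV(L_1,\dots,L_n)\,W(K)$.

On the right, expand $L_j^{p+1}=\iota_0L_j+\cdots+\iota_pL_j$. There is one term for each partition $\rho$, in which the $i$-th factor receives the bodies $L_j$, $j\in\rho_i$, and $n-k_i$ copies of $K$. By the product rule, this term is $v_{\rho_0}\cdots v_{\rho_p}$ if $\rho\in\calP$ and zero otherwise.
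\end{proof}

\begin{proposition}
\label{pro:Bezout}
Assume that $n!\vol_n(K)=1$, $W(K)=N$, and $k_0,\dots,k_p<n$. Then for all convex bodies $L_1,\dots,L_n\subset\RR^n$,
\begin{align}
\label{eq:BezoutMV}
\MV(L_1,\dots,L_n)\leq\prod_{j=1}^n\MV(L_j,K[n-1]).
\end{align}
\end{proposition}

\begin{proof}
We show by induction on $|\tau|$ that $v_\tau\leq\prod_{j\in\tau}v_{\{j\}}$ for all $\tau\subset\{1,\dots,n\}$. As $v_\emptyset=1$, this is clear for $|\tau|\leq1$. Let $|\tau|\geq2$. Proposition \ref{pro:polar}, with $L_j$ replaced by $K$ for $j\notin\tau$, gives
$$
Nv_\tau\leq\sum_{\rho\in\calP}v_{\rho_0\cap\tau}\cdots v_{\rho_p\cap\tau}.
$$
If $\tau$ lies in a single block of $\rho$, the summand equals $v_\tau$. Cancel these summands from both sides. Each remaining summand is at most $\prod_{j\in\tau}v_{\{j\}}$ by the induction hypothesis, so if $s$ of them remain, then
$$
s\,v_\tau\leq s\prod_{j\in\tau}v_{\{j\}}.
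$$
At least two of the $k_i$ are positive, so some $\rho\in\calP$ places two elements of $\tau$ in different blocks. Hence $s>0$, which completes the induction.
\end{proof}

\section{Proof for anti-blocking bodies}
\label{s:proof}

We first check that simplices attain the bound.

\begin{lemma}
\label{lem:simplex}
If $K\subset\RR^n$ is an $n$-simplex, then equality holds in \eqref{eq:main} for all $k_0,\dots,k_p$.
\end{lemma}

\begin{proof}
Both sides of \eqref{eq:main} are translation invariant, and both are multiplied by $|\det T|^p$ when $T\in\GL(n)$ is applied to $K$. So we may take $K=\conv\{0,e_1,\dots,e_n\}$ and have to show that $W(K)=N$. For $\lambda_0,\dots,\lambda_p>0$, the body $-\lambda_0\Delta_pK+\lambda_1\iota_1K+\cdots+\lambda_p\iota_pK$ is the image of $Q=\lambda_0K\times\cdots\times\lambda_pK$ under
$$
g(x_0,\dots,x_p)=(x_1-x_0,\dots,x_p-x_0).
$$
The kernel of $g$ is the diagonal. Hence each fibre of $g$ contains exactly one point for which the coordinatewise minimum of $x_0,\dots,x_p$ is zero, and it is reached from any point of the fibre by subtracting this minimum from every $x_i$. The subtraction maps $Q$ into $Q$. Therefore $g$ is a bijection from the union of the faces
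$$
Q_\rho=\prod_{i=0}^p\lambda_i(K\cap E_{\rho_i^c}),
$$
where $\rho$ runs over all partitions, onto $g(Q)$. These faces have dimension $pn$, and any two of them meet in a set of smaller dimension. The restriction of $g$ to $\prod_iE_{\rho_i^c}$ preserves volume, because it maps the integer points bijectively onto $\mathbb Z^{pn}$: the requirement that the $j$-th coordinate of $x_i$ vanish for $j\in\rho_i$ selects exactly one integer point from each integer fibre. Thus
$$
\vol_{pn}(g(Q))=\sum_\rho\prod_{i=0}^p\frac{\lambda_i^{n-|\rho_i|}}{(n-|\rho_i|)!},
$$
and comparison with \eqref{eq:expansion} gives $W(K)=|\calP|=N$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
If $K$ lies in a translate of a hyperplane $H$, then all arguments of $W(K)$ lie in translates of $H^p$ and both sides of \eqref{eq:main} vanish. Otherwise, scale $K$ so that $n!\vol_n(K)=1$. Proposition \ref{pro:polar} with $L_1=\cdots=L_n=K$ gives $W(K)\leq N$, which is \eqref{eq:main}. Simplices give equality by Lemma \ref{lem:simplex}.

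Conversely, let $W(K)=N$ and $k_0,\dots,k_p<n$. Put $a_j=\MV([0,e_j],K[n-1])\geq0$. Proposition \ref{pro:Bezout} with $L_j=[0,e_j]$ gives
$$
a_1\cdots a_n\geq1.
$$
For every $x\in K$, the inclusion \eqref{eq:box} yields
$$
a_1x_1+\cdots+a_nx_n=\MV\big(x_1[0,e_1]+\cdots+x_n[0,e_n],K[n-1]\big)\leq\MV(K[n])=1.
$$
So $K$ is contained in the simplex $S=\{x\in\RR^n_{\geq0}\mid a_1x_1+\cdots+a_nx_n\leq1\}$. Since
$$
n!\vol_n(S)=\frac1{a_1\cdots a_n}\leq1=n!\vol_n(K),
$$
we conclude that $K=S$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:main}]
This is the summation from \cite[Section 3]{K25}. Put $k_0=n-k$ and expand $K^p=\iota_1K+\cdots+\iota_pK$. Terms with more than $n$ copies of some $\iota_iK$ vanish, so the left-hand side of \eqref{eq:coarse} is the sum, over all non-negative $k_1,\dots,k_p$ adding up to $k$, of the left-hand sides of \eqref{eq:main} with weights $(pn-k)!/\prod_{i=1}^p(n-k_i)!$. The same combination of the right-hand sides is
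$$
\binom nk\binom{pn}k^{-1}\vol_n(K)^p\sum_{k_1+\cdots+k_p=k}\binom n{k_1}\cdots\binom n{k_p}=\binom nk\vol_n(K)^p.
$$
This proves \eqref{eq:coarse}, with equality for simplices by Lemma \ref{lem:simplex}. If $k>0$ and $(p,k)\neq(1,n)$, some term has $k_0,\dots,k_p<n$, and equality in this term forces a body with interior points to be a simplex.
\end{proof}

\section{Extension to general convex bodies}
\label{s:general}

The anti-blocking hypothesis was used only to deduce from \eqref{eq:BezoutMV} that $K$ is a simplex. The next proposition therefore extends Theorem \ref{thm:main} and Corollary \ref{cor:main} to all convex bodies, and so gives another proof of the results of \cite{FKMW26,FPS26}.

The proposition is not new. It was conjectured in \cite{SZ16}, proven for polytopes by Saroglou, Soprunov, and Zvavitch \cite{SSZ16}, and recently established in general by Langharst and Wang \cite{LW26}, who need the hypothesis only for $L_3=\cdots=L_n=K$. We include a short proof of the case needed here and claim no priority for its ideas. The bodies $K\cap(K-x)$ appear in \cite{RS57}, chords and the covariogram play a role in \cite{LW26}, and characterizations of simplices by chords and projections go back to Martini \cite{Martini90}.

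\begin{proposition}
\label{pro:general}
If a convex body $K\subset\RR^n$ with $n!\vol_n(K)=1$ satisfies \eqref{eq:BezoutMV} for all convex bodies $L_1,\dots,L_n\subset\RR^n$, then $K$ is a simplex.
\end{proposition}

\begin{proof}
Write $\mu(L)=\MV(L,K[n-1])$, so that $\mu(K)=1$. Let $I=[a,b]$ be a longest chord of $K$ in its direction, $w=b-a$, and $\theta=\mu(I)\leq1$. For $0\leq t\leq1$, the convex body $K_t=K\cap(K-tw)$ satisfies $K_t+t[0,w]\subset K$, hence $\mu(K_t)\leq1-t\theta$. Its projection $\pi K_t$ to $w^\perp$ is the set of points over which the chord of $K$ has length at least $t|w|$. By Fubini's theorem, Lemma \ref{lem:projection}, and \eqref{eq:BezoutMV},
\begin{align*}
1=n!\,|w|\int_0^1\vol_{n-1}(\pi K_t)\,dt&=n\int_0^1\MV(I,K_t[n-1])\,dt\\
&\leq n\int_0^1\theta(1-t\theta)^{n-1}\,dt=1-(1-\theta)^n.
\end{align*}
Thus $\mu(I)=1=\mu(K)$.

Let $U$ be the set of outer unit normals at the regular boundary points of $K$, that is, at the points with a unique supporting hyperplane. For $u\in U$ put $f_u(x)=h_K(u)-\langle x,u\rangle$, where $h_K$ is the support function. We use three standard facts \cite[Sections 2.2, 4.5, and 5.1]{Schneider14}: $K$ is the intersection of the half-spaces $\{f_u\geq0\}$, $u\in U$; the set $U$ lies in the support of the surface area measure $S_K$; and $\mu(L)=(n-1)!\int h_L\,dS_K$. Since $h_I\leq h_K$ and $\mu(I)=\mu(K)$, we get $h_I=h_K$ on $U$. In other words, each $f_u$ vanishes at an endpoint of each longest chord.

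Now fix $u\in U$, a regular point $a_u$ with normal $u$, and a point $b_u\in K$ at which $f_u$ is maximal, so $f_u(b_u)>0$. The chord $[a_u,b_u]$ joins two parallel supporting hyperplanes and is therefore longest in its direction. For $u'\in U\setminus\{u\}$ we have $f_{u'}(a_u)\neq0$ because $a_u$ is regular, and hence $f_{u'}(b_u)=0$. Evaluation at the points $b_u$ shows that the affine functions $f_u$, $u\in U$, are linearly independent. So $K$ is an intersection of at most $n+1$ half-spaces. Being bounded and having interior points, it is a simplex.
\end{proof}

\end{document}
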